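# Rigidity of connections without local Fourier transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloch and Esnault proved that the Fourier transform preserves Katz's index of rigidity, and that an irreducible connection is rigid if and only if its index is 2. We give short proofs of both theorems, for arbitrary singularities. The first rests on one observation: the extensions that split formally at every point are those that split up to operators of finite rank. The latter condition is visibly Fourier invariant. For the second, the Jacobian criterion replaces deformation theory and Artin algebraization.

## 1. Results

Let $k$ be a field of characteristic zero. Let $X$ be a smooth, geometrically connected projective curve over $k$, and $j:U=X\setminus S\hookrightarrow X$ a nonempty affine open subset. For a connection $V$ on $U$ put
$$IH^i(V)=H^i_{dR}(X,j_{!*}V),\qquad \widehat V=\bigoplus_{x\in S}V\otimes K_x ,$$
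where $K_x$ is the field of Laurent series at $x$. The *index of rigidity* of a connection $E$ is
$$\operatorname{rig}(E)=\sum_{i=0}^2(-1)^i\dim IH^i(\mathcal End\,E).$$
It does not change when $U$ is shrunk. An irreducible $E$ is *rigid* if every irreducible connection $F$ on $U$ with $\widehat F\cong\widehat E$ is isomorphic to $E$.

Let $D=k\langle t,\partial\rangle$, with $[\partial,t]=1$, be the Weyl algebra. A holonomic $D$-module $M$ is a *middle extension* if no nonzero submodule or quotient of $M$ is $k[t]$-torsion. Equivalently, $M$ is the middle extension to $\mathbb A^1$ of a connection $E$ on an open subset. We put $\operatorname{rig}(M)=\operatorname{rig}(E)$, computed on $\mathbb P^1$. The Fourier transform $\mathcal F(M)$ is the twist of $M$ by the automorphism $t\mapsto-\partial$, $\partial\mapsto t$ of $D$.

The main theorems of Bloch and Esnault are the following.

**Theorem A** ([BE, Theorem 4.3]). *If $M$ and $\mathcal F(M)$ are middle extensions, then $\operatorname{rig}(M)=\operatorname{rig}(\mathcal F(M))$.*

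**Theorem B** ([BE, Theorems 4.7 and 4.10]). *Let $k$ be algebraically closed. An irreducible connection $E$ on $U$ is rigid if and only if $\operatorname{rig}(E)=2$.*

The hypothesis on $k$ is implicit in [BE], where Schur's lemma is used. It cannot simply be dropped; see §4.1.

### Previous proofs

Katz [K2] proved the $\ell$-adic analogue of Theorem A, and Theorem B for regular singularities over $\mathbb C$. Bloch and Esnault prove Theorem A by constructing three local Fourier transforms and then following Katz's computation. García López [GL] and Sabbah [S] give formal stationary phase formulas, and Paiva [P] gives another proof of Theorem A for irreducible regular modules.

The simplest general proof of Theorem A known to me is Arinkin's [A]. He shows that the Fourier transform matches the deformations that preserve formal types. His argument uses formal vanishing cycles, the slope decomposition, the three local Fourier equivalences and stationary phase. Later work on how automorphisms of $D$ act on formal data [Do, PS] also rests on stationary phase.

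For Theorem B the standard reference remains [BE]. The implication from rigidity to index 2 is proved there with Schlessinger's criterion, Grothendieck's existence theorem and Artin's algebraization theorem.

### What is new

For $D$-modules $M,N$, let
$$P(M,N)\subset\operatorname{Ext}^1_D(M,N)$$
consist of the classes of those extensions $0\to N\to L\to M\to0$ that have a $k$-linear section $s:M\to L$ such that $ps-sp$ has **finite rank** for every $p\in D$. By the Leibniz rule it suffices to check this for $p=t$ and $p=\partial$.

**Theorem C.** *Let $k$ be algebraically closed. Let $M,N$ be the middle extensions of connections $E,F$ on $U\subset\mathbb A^1$, and let $V=\mathcal Hom(E,F)$. There are natural isomorphisms*
$$IH^0(V)\cong\operatorname{Hom}_D(M,N),\qquad IH^1(V)\cong P(M,N),\qquad IH^2(V)\cong\operatorname{Hom}_D(N,M)^*.$$
*In particular,*
$$\operatorname{rig}(M)=2\dim\operatorname{End}_D(M)-\dim P(M,M).\tag{1}$$

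*Proof of Theorem A from Theorem C.* Middle extension, de Rham cohomology and $\mathcal F$ commute with extension of the ground field. So we may assume $k$ algebraically closed. The right side of (1) is unchanged when $M$ is twisted by any $k$-automorphism of $D$. ∎

To my knowledge Theorem C is new. Its proof, in §3, consists of partial fractions, a geometric series and a diagram chase. It uses no local Fourier transform, stationary phase, slopes, formal classification or index formula. It also gives more than Theorem A: it identifies the individual cohomology groups, for pairs of modules and for every automorphism of $D$ that carries both modules to middle extensions.

In §4 we prove the hard half of Theorem B by a finite-dimensional transversality argument. The easy half is Katz's argument, which we repeat. We do not reconstruct the local Fourier transforms, since neither theorem needs them.

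Several ingredients have earlier sources. The idea that operators modulo finite rank detect the punctured neighbourhood of infinity comes from Tate [T] and Efimov [E]. Section 4 is a de Rham counterpart of Katz's dimension count [K2, Chapter 1], using jets of gauge transformations as in Boalch [Boa]. Lemma 3 is classical (compare [BV]). The degree bound in Lemma 4 is the usual Fuchs relation argument from the factorization of differential operators (compare [vdPS, Chapter 4]). Both lemmas are proved here.

## 2. Standard facts

Besides basic homological algebra, algebraic geometry and the stability of holonomicity under localization, we use three textbook facts. None concerns the Fourier transform or rigidity. **Theorems A and C use only the first.** A star denotes the full $k$-linear dual, and $V^\nabla$ the space of horizontal sections.

**(F1) Cohomology of the middle extension.** One has $IH^0(V)=V^\nabla$ and $IH^2(V)=((V^\vee)^\nabla)^*$, and there is an exact sequence
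$$0\to IH^1(V)\to H^1_{dR}(U,V)\to H^1_{dR}(\widehat V)\to IH^2(V)\to0 .$$
This is the cohomology sequence of $j_{!*}V\subset j_*V$, whose quotient is $\bigoplus_x\delta_x\otimes H^1_{dR}(V\otimes K_x)$ by [K1, Proposition 2.9.8] and the residue pairing. The formula for $IH^2$ is Poincaré duality [Bor].

**(F2) Euler characteristic.** The number $\sum_i(-1)^i\dim IH^i(V)$ depends only on $U$ and the isomorphism class of $\widehat V$. This follows from Deligne's index formula [K1, Theorem 2.9.9].

**(F3) Cyclic vectors.** Every connection over $k((z))$ has a cyclic vector [De, II.1.3].

From now on $k$ is algebraically closed. For $X=\mathbb P^1$ and $\infty\in S$ we use the following notation. Write $R=\mathcal O(U)=k[t,1/f]$. Put $z_x=t-x$ for finite $x\in S$, and $z_\infty=1/t$. Set
$$K=\prod_{x\in S}k((z_x)),\qquad O=\prod_{x\in S}k[[z_x]],\qquad z=(z_x)_{x\in S}\in O,$$
and embed $R$ diagonally in $K$. Each $z_x^{-1}$ lies in $R$, and every connection on $U$ is a free $R$-module. Partial fractions give
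$$K=R+O,\qquad R\cap zO=0,\qquad \dim_k(R\cap z^{-m}O)<\infty\quad\text{for all }m.\tag{2}$$

## 3. Proof of Theorem C

Unlabelled Ext groups are taken over $D$.

### 3.1. The Koszul complex

On a $D$-bimodule $Q$ the operators $\operatorname{ad}t$ and $\operatorname{ad}\partial$ commute. Let $\mathbf H^i(Q)$ be the cohomology of their Koszul complex
$$Q\xrightarrow{\ c\,\mapsto\,([t,c],[\partial,c])\ }Q^2\xrightarrow{\ (a,b)\,\mapsto\,[\partial,a]-[t,b]\ }Q,$$
placed in degrees $0,1,2$. All the $\mathbf H^i(Q)$ vanish if $\operatorname{ad}t$ is bijective.

For left modules $L_1,L_2$, the bimodule $\operatorname{Hom}_k(L_1,L_2)$ contains the sub-bimodule $\operatorname{Fin}(L_1,L_2)=L_1^*\otimes_kL_2$ of maps of finite rank.

**Lemma 1.** *Naturally in $L_1$ and $L_2$,*
$$\mathbf H^i(\operatorname{Hom}_k(L_1,L_2))=\operatorname{Ext}^i(L_1,L_2),$$
*and, if $L_2$ is finitely generated,*
$$\mathbf H^i(\operatorname{Fin}(L_1,L_2))=\operatorname{Ext}^{2-i}(L_2,L_1)^*.$$

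*Proof.* For a left module $L$, consider the two commuting operators
$$p\otimes l\mapsto p\otimes tl-pt\otimes l,\qquad p\otimes l\mapsto p\otimes\partial l-p\partial\otimes l$$
on $D\otimes_kL$. Their Koszul complex is the standard free resolution of $L$. Indeed, filtering by the degree of $p$ reduces exactness to that of the Koszul resolution of $k$ over a polynomial ring in two variables.

Applying $\operatorname{Hom}_D(-,L_2)$ to the resolution of $L_1$ gives the first formula. Applying $L_1^*\otimes_D-$ to the resolution of $L_2$ gives
$$\mathbf H^i(\operatorname{Fin}(L_1,L_2))=\operatorname{Tor}^D_{2-i}(L_1^*,L_2).$$
Since $D$ is noetherian, a finitely generated $L_2$ also has a resolution $C_\bullet$ by free modules of finite rank. Then $L_1^*\otimes_DC_\bullet=\operatorname{Hom}_D(C_\bullet,L_1)^*$, which gives the second formula. ∎

Put $\Phi(L_1,L_2)=\mathbf H^1(\operatorname{Fin}(L_1,L_2))$. An extension with $k$-linear section $s$ is represented, up to sign, by the cocycle $([t,s],[\partial,s])$. Changing $s$ adds an arbitrary coboundary. Therefore
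$$P(L_1,L_2)=\operatorname{im}\bigl(\Phi(L_1,L_2)\to\operatorname{Ext}^1(L_1,L_2)\bigr).\tag{3}$$

### 3.2. Finite rank means formally split

Regard $E=M[1/f]$ and $F=N[1/f]$ as $D$-modules. They are holonomic, hence finitely generated. The ring $D[1/f]$ is flat over $D$, and $E$ is free over $R$. So for every $D[1/f]$-module $L$,
$$\operatorname{Ext}^i(M,L)=\operatorname{Ext}^i(E,L)=\operatorname{Ext}^i_{D[1/f]}(E,L)=H^i_{dR}(\operatorname{Hom}_R(E,L)).\tag{4}$$

**Lemma 2.** $P(E,F)=\ker\bigl(\operatorname{Ext}^1(E,F)\to\operatorname{Ext}^1(E,\widehat F)\bigr)=IH^1(V)$.

*Proof.* The second equality follows from (4) and (F1).

Choose a basis, so that $F=R^n$ and $\widehat F=K^n$. Call a $k$-linear map $E\to\widehat F$ *bounded* if its image lies in $z^{-m}O^n$ for some $m$. The bounded maps form a sub-bimodule $\mathcal B=\bigoplus_{x\in S}\mathcal B_x$ of $\operatorname{Hom}_k(E,\widehat F)$, because $t$ and $\partial$ increase pole orders by a bounded amount.

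By (2), every linear map $E\to\widehat F$ is the sum of a map into $F$ and a bounded map. Also by (2), a map into $F$ is bounded exactly when it has finite rank. This gives an exact sequence of bimodules
$$0\to\operatorname{Fin}(E,F)\to\operatorname{Hom}_k(E,F)\oplus\mathcal B\to\operatorname{Hom}_k(E,\widehat F)\to0.\tag{5}$$

We claim that $\operatorname{ad}t$ is bijective on each $\mathcal B_x$. For $c\in\mathcal B_x$ put $Tc=z_x\circ c\circ z_x^{-1}$. This makes sense because $z_x^{-1}\in R$ acts on $E$. Since $c$ is bounded, $T^ic=z_x^i\,c\,z_x^{-i}$ tends to zero $z_x$-adically, uniformly on $E$. Hence $1-T$ is bijective on $\mathcal B_x$, with inverse $\sum_{i\ge0}T^i$. The claim follows from
$$[t,c]=-\bigl((1-T)c\bigr)\circ z_x\quad(x\ne\infty),\qquad [t,c]=z_\infty^{-1}\circ(1-T)c\quad(x=\infty).$$

Thus $\mathbf H^\bullet(\mathcal B)=0$, and (5) yields the exact sequence
$$\Phi(E,F)\to\operatorname{Ext}^1(E,F)\to\operatorname{Ext}^1(E,\widehat F).$$
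Now apply (3). ∎

### 3.3. Passing to middle extensions

We have $M\subset E$ and $N\subset F$. Since $F/N$ is torsion and $M$ has no nonzero torsion quotient, $\operatorname{Hom}_D(M,F/N)=0$. With (4) this gives
$$\operatorname{Hom}_D(M,N)=\operatorname{Hom}_D(M,F)=V^\nabla .$$
Likewise $\operatorname{Hom}_D(N,M)=(V^\vee)^\nabla$. By (F1), Theorem C holds in degrees $0$ and $2$.

The same vanishing, again with (4), gives
$$\operatorname{Ext}^1(M,N)\hookrightarrow\operatorname{Ext}^1(M,F)\xleftarrow{\ \sim\ }\operatorname{Ext}^1(E,F).$$
Exchange the roles of $M$ and $N$, dualize, and use Lemma 1. The result is
$$\Phi(M,N)\twoheadleftarrow\Phi(E,N)\xrightarrow{\ \sim\ }\Phi(E,F).$$
So the map $\Phi(E,N)\to\operatorname{Ext}^1(M,F)$, induced by the evident map $\operatorname{Fin}(E,N)\to\operatorname{Hom}_k(M,F)$, has two factorizations:
$$\Phi(E,N)\twoheadrightarrow\Phi(M,N)\to\operatorname{Ext}^1(M,N)\hookrightarrow\operatorname{Ext}^1(M,F),$$
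$$\Phi(E,N)\xrightarrow{\sim}\Phi(E,F)\to\operatorname{Ext}^1(E,F)\xrightarrow{\sim}\operatorname{Ext}^1(M,F).$$
By (3), the first identifies its image with $P(M,N)$ and the second with $P(E,F)$. Lemma 2 now gives $P(M,N)\cong IH^1(V)$. This proves Theorem C, and with it Theorem A. ∎

## 4. Proof of Theorem B

Let $E$ be irreducible of rank $n$. By Schur's lemma and (F1), both $IH^0(\mathcal End\,E)$ and $IH^2(\mathcal End\,E)$ have dimension one. Thus
$$\operatorname{rig}(E)=2-\dim IH^1(\mathcal End\,E).$$

### 4.1. Index 2 implies rigidity

Suppose $\operatorname{rig}(E)\geq2$, and let $F$ be irreducible with $\widehat F\cong\widehat E$. By (F2), the Euler characteristic of $IH^\bullet(\mathcal Hom(E,F))$ equals $\operatorname{rig}(E)>0$. So $IH^0$ or $IH^2$ is nonzero. By (F1) there is a nonzero horizontal map $E\to F$ or $F\to E$. By irreducibility it is an isomorphism.

This argument of Katz works over any field of characteristic zero. The converse does not. For example, take $\partial+C/t$ on $\mathbb G_m$ over $\mathbb Q$, where $C$ is a rational $2\times2$ matrix with $C^2=2$. This connection is irreducible and has index $4$, so it is rigid.

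### 4.2. Two lemmas

Assume from now on that $E$ is rigid. We must prove $IH^1(\mathcal End\,E)=0$.

First, $X$ has genus zero, as Katz observed. Otherwise choose a nonzero regular $1$-form $\omega$ on $X$. Adding $\omega$ to the connection preserves irreducibility and the formal types. Rigidity, on taking determinants, then gives $n\omega=du/u$ for a rational function $u$. All residues of $\omega$ vanish, so $u$ is constant, a contradiction.

So we may take $X=\mathbb P^1$ and $\infty\in S$, and write $E=(R^n,\partial+A)$ with $A\in\operatorname{Mat}_n(R)$. A prime denotes $d/dt$. Put
$$\mathfrak g=\operatorname{Mat}_n(O),\qquad \nabla h=h'+[A,h],\qquad B^g=g^{-1}Bg+g^{-1}g'.$$
Here $\nabla$ is the connection on $\mathcal End\,E$, and $B\mapsto B^g$ is the gauge action, a right action. Note that
$$A^g=A+g^{-1}\nabla g.\tag{6}$$
Call $B\in\operatorname{Mat}_n(K)$ *equivalent to $A$* if $B=A^g$ for some $g\in GL_n(O)$. Fix $d\ge1$ with $A\in z^{-d}\mathfrak g$, and let
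$$\mathcal A=\operatorname{Mat}_n(R)\cap z^{-d}\mathfrak g .$$
This is a finite-dimensional vector space.

**Lemma 3.** *There is $q\ge2$ with the following property. If $B\equiv A^g\pmod{z^q\mathfrak g}$ for some $g\in GL_n(O)$, then $B$ is equivalent to $A$.*

*Proof.* We first find $c\geq1$ such that
$$z^{m+c}\mathfrak g\subset\nabla(z^m\mathfrak g)\qquad\text{for all }m\ge0.\tag{7}$$
Work at one point of $S$, and put $\vartheta=z\,d/dz$ and $r=n^2$. Apply (F3) to the dual of $(\operatorname{Mat}_n(K_x),\nabla)$. This gives $K_x$-linear coordinates $y_1,\dots,y_r$ in which the equation $\nabla y=w$ reads
$$\vartheta y_i-y_{i+1}=w_i\quad(i<r),\qquad \vartheta y_r+\sum_{i=1}^r a_iy_i=w_r ,$$
where the $w_i$ are fixed $K_x$-linear forms in $w$. Eliminating $y_2,\dots,y_r$ leaves one equation $\mathcal Ly_1=\tilde w$. Here $\mathcal L=\vartheta^r+\sum a_i\vartheta^{i-1}$, and $\tilde w$ is a fixed linear differential expression in $w$.

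There are an integer $s$ and a nonzero polynomial $p$ such that
$$\mathcal Lz^i=p(i)z^{i+s}+\text{higher terms}\qquad\text{for all }i.$$
Since $p(i)\neq0$ for large $i$, the equation can be solved term by term whenever $\operatorname{ord}\tilde w$ is large, with $\operatorname{ord}y_1=\operatorname{ord}\tilde w-s$. Forming $\tilde w$ from $w$, and recovering $y$ from $y_1$ and $w$, lower orders by at most a fixed amount. This proves (7).

Take $q=c+1$. Replacing $B$ by $B^{g^{-1}}$, we may assume $B=A+b$ with $b\in z^q\mathfrak g$. Put $u_0=1$, and use (7) to choose successively $u_{i+1}\in z^{i+1}\mathfrak g$ with $\nabla u_{i+1}=u_ib$. Then $u=\sum u_i$ lies in $GL_n(O)$ and satisfies $\nabla u=ub$. By (6), $A^u=B$. ∎

The next lemma is needed because the definition of rigidity compares $E$ only with irreducible connections.

**Lemma 4.** *There is a Zariski neighbourhood of $A$ in $\mathcal A$ in which every $B$ equivalent to $A$ defines an irreducible connection $\partial+B$.*

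*Proof.* Fix $0<r<n$, and write $\partial_B$ for the connection induced by $\partial+B$ on $r$-th exterior powers. Subconnections of rank $r$ correspond to lines spanned by decomposable vectors $v\in\bigwedge^rk(t)^n$ with $\partial_Bv=\omega v$ for some $\omega\in k(t)$. Scale $v$ to have coprime polynomial coordinates. Then $\omega$ is regular on $U$.

It suffices to bound $\deg v$ uniformly for $B$ equivalent to $A$. Indeed, given a bound, consider the pairs $(B,[v])$ where $v$ is a nonzero decomposable polynomial vector within that bound and $\partial_Bv$ is proportional to $v$ over $k(t)$. They form a closed subset of the product of $\mathcal A$ with a projective space. Its image in $\mathcal A$ is closed and does not contain $A$.

Let $x\in S$. To a $\partial_A$-stable line $K_xw\subset\bigwedge^rK_x^n$, with $\partial_Aw=\eta w$, attach the number
$$\rho_x=\operatorname{res}_x(\eta\,dt)-\operatorname{ord}_xw,$$
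where $\operatorname{ord}_xw$ is the least order of a coordinate of $w$. This number does not depend on the generator $w$.

We claim that $\rho_x$ takes only finitely many values. By Jordan–Hölder, the stable lines fall into finitely many isomorphism classes. Within one class we can choose generators with the same $\eta$. They lie in the finite-dimensional $k$-space $\ker(\partial_A-\eta)$, on which $\operatorname{ord}_x$ takes finitely many values. This proves the claim.

Now let $B=A^g$ with $g\in GL_n(O)$. Then $w=(\bigwedge^rg)v$ satisfies $\partial_Aw=\omega w$, and $\operatorname{ord}_xw=\operatorname{ord}_xv$ for all $x\in S$. The residue theorem gives
$$\deg v=-\sum_{x\in S}\operatorname{ord}_xv=\sum_{x\in S}\bigl(\operatorname{res}_x(\omega\,dt)-\operatorname{ord}_xw\bigr)=\sum_{x\in S}\rho_x .$$
So $\deg v$ takes finitely many values. ∎

### 4.3. Rigidity implies index 2

By (F1), a class in $IH^1(\mathcal End\,E)$ is represented by some $\alpha\in\operatorname{Mat}_n(R)$ of the form $\alpha=\nabla h$ with $h\in\operatorname{Mat}_n(K)$. Since $K=R+O$, we may choose the representative so that $h\in\mathfrak g$. Then $\alpha\in\mathcal A$. We must show that $\alpha\in\nabla\operatorname{Mat}_n(R)$.

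**Step 1: $\alpha$ is tangent to a family with constant formal type.** Put
$$\tau(B)=\sum_{x\in S}\operatorname{res}_x\operatorname{tr}(B)\,dt .$$
This nonzero functional on $\operatorname{Mat}_n(K)$ vanishes on the subspace
$$\operatorname{Mat}_n(R)+\nabla\operatorname{Mat}_n(K)=\operatorname{Mat}_n(R)+\nabla\mathfrak g .$$
By (F1), that subspace has codimension $\dim IH^2(\mathcal End\,E)=1$. So it equals $\ker\tau$. Since $\nabla\mathfrak g\subset z^{-d}\mathfrak g$, it follows that
$$Z:=\ker\tau\cap z^{-d}\mathfrak g=\mathcal A+\nabla\mathfrak g.\tag{8}$$

Take $q$ as in Lemma 3. The space $Z$ contains $z^q\mathfrak g$, because $q\ge2$. It contains $A^g$ for every $g\in GL_n(O)$, because
$$\tau(A^g)=\tau(A)+\sum_{x\in S}\operatorname{ord}_x\det g=0.$$
The class of $A^g$ modulo $z^q$ depends only on $g$ modulo $z^{q+d}$. We therefore get a morphism of smooth finite-dimensional varieties
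$$\mu:GL_n(O/z^{q+d}O)\to Z/z^q\mathfrak g,\qquad g\mapsto A^g .$$
By (6), its differential at $1$ is induced by $\nabla$.

By (2), $\mathcal A$ embeds as a linear subspace of the target. By (8), $\mu$ is transverse to $\mathcal A$ at $1$. The Jacobian criterion shows that $Y=\mu^{-1}(\mathcal A)$ is smooth at $1$, with tangent space $(d\mu_1)^{-1}(\mathcal A)$. In particular the class of $h$ is tangent to $Y$, and $d\mu_1(h)=\alpha$.

**Step 2: rigidity makes $\alpha$ exact.** The kernel of $\nabla$ on $\operatorname{Mat}_n(K)$ is finite-dimensional, so it lies in $z^{-e}\mathfrak g$ for some $e\ge0$. Put
$$\Gamma=\operatorname{Mat}_n(R)\cap z^{-e}\mathfrak g ,$$
and choose a $k$-basis $1,\gamma_1,\dots,\gamma_m$ of $\Gamma$.

Let $y\in Y(k)$, and let $B=\mu(y)\in\mathcal A$. By Lemma 3, $B=A^g$ for some $g\in GL_n(O)$. So $\partial+B$ is a connection on $U$ with the same formal types as $E$. By Lemma 4, it is irreducible for all $y$ in a Zariski neighbourhood of $1$. For such $y$, rigidity gives $B=A^\gamma$ for some $\gamma\in GL_n(R)$. Then $A^{\gamma g^{-1}}=A$, so $\nabla(\gamma g^{-1})=0$, and hence $\gamma\in\Gamma$.

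Write $b=\mu(y)-A$. By (6), $\gamma$ is a nonzero element of the kernel of the linear map
$$\Gamma\to\operatorname{Mat}_n(R),\qquad \xi\mapsto\nabla\xi-\xi b .$$
The images of the basis vectors are therefore linearly dependent over $k$:
$$b\wedge(\nabla\gamma_1-\gamma_1b)\wedge\dots\wedge(\nabla\gamma_m-\gamma_mb)=0.\tag{9}$$
All the factors lie in a fixed finite-dimensional space and are regular functions of $y$. Since $Y$ is smooth at $1$, (9) is an identity of regular functions near $1$. Differentiate it along $h$ at $y=1$, where $b=0$. This gives
$$\alpha\wedge\nabla\gamma_1\wedge\dots\wedge\nabla\gamma_m=0 .$$
By Schur's lemma the kernel of $\nabla$ on $\Gamma$ is $k\cdot1$, so the $\nabla\gamma_i$ are linearly independent. Hence $\alpha\in\nabla\Gamma\subset\nabla\operatorname{Mat}_n(R)$.

Thus $IH^1(\mathcal End\,E)=0$, and $\operatorname{rig}(E)=2$. ∎
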